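\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\interior}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Almost Empty Monochromatic\\ Hexagon Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bhattacharya, Das, Islam, Mohapatra, and Sen recently proved that any $306447$ points in the plane in general position, colored with two colors, span a monochromatic hexagon (not necessarily convex) with at most one interior point. Their proof rests on the characterization of point sets with a $4$-connected triangulation and on a structural analysis of the empty faces of such a triangulation. We give a short, self-contained proof, which also shows that $3217$ points suffice. It arranges the triangles of one color in two spiral strips and sums a single local inequality along them. We also give brief proofs of the bounds of the same authors for $r$-gons and $c$ colors, which do not use the Erd\H{o}s--Szekeres theorem.
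\end{abstract}

\section{Introduction}

By the theorem of Erd\H{o}s and Szekeres \cite{ES}, a large enough planar point set in general position (no three points collinear) contains the vertices of a convex $r$-gon. One can insist that the $r$-gon be empty when $r\le 6$ \cite{Gerken,Nicolas}, but not when $r\ge7$ \cite{Horton}. Devillers et al.~\cite{DHKS} asked for empty polygons in colored point sets that are also \emph{monochromatic}, that is, have all their vertices in one color class. They found that three colors are already enough to avoid empty monochromatic triangles. It is therefore natural to allow a few interior points, and to give up convexity.

In what follows, point sets are finite and in general position, and an $r$-gon is a simple polygon whose $r$ vertices belong to the set. As in \cite{BDIMS}, we write $\mathsf M_r^\star(c,s)$ for the least $N$ such that every $c$-colored set of at least $N$ points spans a monochromatic $r$-gon with at most $s$ interior points, and $\lambda_r^\star(c)$ for the least $s$ for which such an $N$ exists. For triangles, Basu et al.~\cite{BBBD} showed that $\lfloor\frac{c-1}{2}\rfloor\le\lambda_3^\star(c)\le c-2$ (see \cite{CGSU,manycolors} for improvements of the upper bound). For quadrilaterals, Aichholzer et al.~\cite{AHHHV} showed that $\lambda_4^\star(2)=0$. Bhattacharya et al.~\cite{BDIMS} obtained bounds for all $r$ and $c$ and, by a much longer argument, the sharper bound $\lambda_6^\star(2)\le1$. The purpose of this paper is to give simpler proofs of these results, and above all of the last one.

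\subsection{Hexagons and Two Colors}

The following is \cite[Theorem 1.3]{BDIMS}, with $3217$ in place of $306447$.

\begin{theorem}\label{thm:hexagon}
$\mathsf M_6^\star(2,1)\le 3217$. In particular, $\lambda_6^\star(2)\le1$.
\end{theorem}

To see where the difficulty lies, suppose that every monochromatic hexagon has at least two interior points. A set of $n$ red points with few hull vertices is triangulated by about $2n$ triangles. Grouping these in fours forces about $n$ blue points, which just fails to contradict red being the larger class. In \cite{BDIMS} the missing surplus comes from a $4$-connected triangulation, supplied by a theorem of Diwan, Ghosh, and Roy \cite{DGR}. The clusters of empty faces are classified, their incidences with the other faces are counted, and one exceptional type of cluster is handled by flips and an angle count. Our proof, in Section~\ref{sec:hexagon}, replaces all of this with two steps.

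\begin{itemize}
\item We triangulate the red points so that, outside a convex core, the triangles form two strips. Apart from those along the hull and the core, each triangle has a \emph{mate} in the other strip. Any three consecutive triangles form a hexagon with the mate of any one of them.

\item Each triangle away from the ends of a strip lies in three triples of consecutive triangles. Counted with multiplicity, these triples contain at least $4$ blue points, and at least $6$ if the mate is empty. Summing over the triangles forces about $\frac{12}{11}n$ blue points.
\end{itemize}

Several ingredients come from earlier work. Spiral strips of triangles appear in Bose and Toussaint \cite{BT} and in Iwerks and Mitchell \cite{IM}, and two complementary spirals are used to pack $r$-gons in \cite[Lemma 2.1]{BDIMS}. Weighting faces by their blue points, and building hexagons from both paths and stars of faces, is also from \cite{BDIMS}. Large hulls are dealt with by the alternating hull argument of \cite{AHHHV}, as adapted in \cite{BDIMS}. What is new is the lemma on mates (Lemma~\ref{lem:mate}) and the averaging that it permits.

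\subsection{General Polygons and Any Number of Colors}

For $c\ge2$, let $\delta_c:=2/\bigl(2c-3+\sqrt{(2c-3)^2+8}\bigr)$, the positive root of $2\delta^2+(2c-3)\delta=1$. The next statement combines Theorems 1.1 and 1.5 of \cite{BDIMS}.

\begin{theorem}\label{thm:general}
For all $r\ge3$ and $c\ge2$,
\[
(r-2)\left\lfloor\frac{c-1}{2}\right\rfloor\le\lambda_r^\star(c)\le (r-2)(c-2)+\lfloor (r-2)\delta_c\rfloor .
\]
In particular, $\lambda_r^\star(2)\le\lfloor\frac{r-2}{2}\rfloor$.
\end{theorem}

We prove this in Section~\ref{sec:general}. For the upper bound we make the same three counts as \cite{BDIMS}, but we make them inside a monochromatic convex polygon with the most vertices, and for only two of the colors. This removes the appeal to the Erd\H{o}s--Szekeres theorem and most of the algebra. The lower bound is the construction of \cite{BBBD,BDIMS}, which we verify in coordinates for completeness.

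\section{Proof of Theorem \ref{thm:hexagon}}\label{sec:hexagon}

For a point set $P$, let $CH(P)$ be its convex hull, $h(P)$ the number of vertices of $CH(P)$, and $x(P):=|P|-h(P)$ the number of points of $P$ in its interior. (If $|P|\le2$, then $h(P)=|P|$.) A monochromatic subset $P$ of a colored set $S$ is \emph{saturated} if it contains every point of its color in $CH(P)$. We write $W(P)$ for the number of points of the other colors in the interior of $CH(P)$.

The theorem follows from two propositions. The first is a slightly weaker form of \cite[Lemma 2.1]{BDIMS}, which our construction yields along the way. The second provides the surplus.

\begin{proposition}\label{prop:pack}
Let $r\ge3$, and let $S$ be a colored point set in which every monochromatic $r$-gon has more than $s$ interior points. Then every saturated $P\subseteq S$ satisfies
\[
W(P)\ge\frac{s+1}{r-2}\bigl(|P|+x(P)-(3r-7)\bigr).
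\]
\end{proposition}

\begin{proposition}\label{prop:gain}
Let $S$ be a $2$-colored point set in which every monochromatic hexagon has at least two interior points. Then every saturated $P\subseteq S$ satisfies
\[
11\,W(P)\ge 4|P|+8x(P)-144 .
\]
\end{proposition}

These are proved in Sections \ref{sec:pack} and \ref{sec:gain}. To deduce Theorem~\ref{thm:hexagon}, let $S$ be as in Proposition~\ref{prop:gain}. Let $P_0$ be a largest color class, let $P_{i+1}$ be the set of points of the opposite color in the interior of $CH(P_i)$, and put $n_i:=|P_i|$. Each $P_i$ is saturated (possibly empty), $W(P_i)=n_{i+1}$, and $x(P_i)\ge n_{i+2}$. The two propositions therefore give
\[
2n_{i+1}\ge n_i+n_{i+2}-11\quad(i\ge0)
\qquad\text{and}\qquad
11n_1\ge4n_0+8n_2-144 .
\]
In terms of $d_i:=n_i-n_{i+1}$, and using $n_1\le n_0$, these read
\[
d_{i+1}\ge d_i-11
\qquad\text{and}\qquad
8d_1\ge 4n_0-3n_1-144\ge n_0-144 .
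\]
Hence
\[
n_0\ge n_1\ge d_1+\dots+d_{16}\ge16d_1-11\cdot120\ge 2n_0-1608 .
\]
Thus $n_0\le1608$, and $|S|\le3216$. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:pack}}\label{sec:pack}

Both propositions are trivial when $|P|\le2$, so assume $|P|\ge3$. Let $K_0:=CH(P)$, and let $v_0v_1$ be one of its edges. Given a convex polygon $K_j$ with an edge $v_jv_{j+1}$ and with a point of $P$ in its interior, put
\[
K_{j+1}:=CH\bigl(\{v_j,v_{j+1}\}\cup(P\cap\interior K_j)\bigr).
\]
Then $v_jv_{j+1}$ is also an edge of $K_{j+1}$. Let $v_{j+1}v_{j+2}$ be the other edge of $K_{j+1}$ at $v_{j+1}$, and repeat. The process stops at a polygon $K_m$, the \emph{core}, with no point of $P$ in its interior (see Figure~\ref{fig:strips}).

For $0\le j<m$, the closure of $K_j\setminus K_{j+1}$ is a simple polygon $C_j$, which we call a \emph{crescent}. Its vertices are the two \emph{tips} $v_j$ and $v_{j+1}$, the other vertices of $K_j$, called \emph{outer}, and the other vertices of $K_{j+1}$, called \emph{inner}. There is at least one vertex of each kind, and $C_j$ contains no further points of $P$. Outer vertices lie outside $K_{j+1}$, and inner vertices lie in $\interior K_j$.

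\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6,font=\small,line join=round]
\foreach \n/\x/\y in {v0/0/0,v1/12/0,v2/10.8/5.2,v3/6/6.9,v4/5.4/3.6,
  a1/-1/6,a2/5/10.5,a3/13/7,b1/1.2/5.4,b2/6/8.6,c1/5/1.2,c2/3/4.4,d1/8.6/2.3}
  \coordinate (\n) at (\x,\y);
\filldraw[fill=orange!25,thick] (v0)--(a1)--(a2)--(a3)--(v1)--cycle;
\filldraw[fill=teal!20,thick] (v0)--(b1)--(b2)--(v2)--(v1)--cycle;
\filldraw[fill=orange!25,thick] (v1)--(c1)--(c2)--(v3)--(v2)--cycle;
\filldraw[fill=white,thick] (v2)--(d1)--(v4)--(v3)--cycle;
\draw[dashed] (a1)--(b1)--(a2)--(b2)--(a3)--(v2);
\draw[dashed] (c1)--(v0)--(c2)--(b1)--(v3)--(b2);
\draw[dashed] (v1)--(d1)--(c1)--(v4)--(c2);
\foreach \n in {v0,v1,v2,v3,v4,a1,a2,a3,b1,b2,c1,c2,d1}
  \fill (\n) circle[radius=3.5pt];
\node[below left] at (v0) {$v_0$};
\node[below right] at (v1) {$v_1$};
\node at (11.45,5) {$v_2$};
\node at (6.5,7.25) {$v_3$};
\node at (6.05,3.9) {$v_4$};
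\node at (7.6,8.8) {$C_0$};
\node at (2.7,1.9) {$C_1$};
\node at (10.4,2.5) {$C_2$};
\node at (7.9,4.5) {$K_3$};
\node at (4.5,8.5) {$\Delta$};
\node at (5.1,7.3) {$\Delta^*$};
\end{tikzpicture}
\caption{\small The construction with $m=3$. The crescents $C_0$ and $C_2$ join along $v_1v_2$ to form one strip, and $C_1$ forms the other. The triangles $\Delta$ and $\Delta^*$ are mates.}
\label{fig:strips}
\end{figure}

\begin{lemma}\label{lem:crescent}
Each $C_j$ has a triangulation in which every diagonal joins an outer vertex to an inner vertex.
\end{lemma}

\begin{proof}
Choose a triangulation with as few triangles lacking an inner vertex as possible. If there is such a triangle, then one of them, $abc$, is adjacent to a triangle $abz$ with $z$ inner. The quadrilateral $acbz$ is convex, because $a$ and $b$ are vertices of the convex polygon $K_j$ containing it. Replacing $ab$ by $cz$ then contradicts our choice. So every triangle has an inner vertex, and hence no diagonal joins two vertices of $K_j$. Nor does a diagonal join two vertices of $K_{j+1}$, since such a segment lies in $K_{j+1}$.
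\end{proof}

Triangulate each crescent in this way, and the core by a fan. This gives a triangulation of $P$, which has $|P|+x(P)-2$ faces by Euler's formula. Every diagonal of $C_j$ separates its tips, so the triangles of $C_j$ form a sequence, of length at least two, in which consecutive triangles share a diagonal. We order it from $v_j$ to $v_{j+1}$. Since each triangle has a diagonal as a side, and no diagonal ends at a tip, we have the following.

\begin{observation}\label{obs:ends}
Every triangle of $C_j$ has an outer vertex and an inner vertex. The first triangle is the ear at $v_j$; for $j\ge1$, its vertices are $v_{j-1}$, $v_j$, and an inner vertex. The last triangle is the ear at $v_{j+1}$; its vertices are $v_{j+1}$, $v_{j+2}$, and an outer vertex.
\end{observation}

In particular, the last triangle of $C_j$ and the first triangle of $C_{j+2}$ share the side $v_{j+1}v_{j+2}$. So the triangles of $C_0,C_2,C_4,\dots$ form a single sequence, as do those of $C_1,C_3,C_5,\dots$. These are the two \emph{strips}. Each triangle of a strip has a vertex belonging to no earlier triangle of that strip. This is clear within one crescent, and the vertices of $C_{j+2}$ other than $v_{j+1},v_{j+2}$ lie in $\interior K_{j+1}$, which is disjoint from $C_0,\dots,C_j$.

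If a face of a triangulation is attached along a side to a simple polygon made of other faces, and its third vertex is new, then the result is a simple polygon with one more vertex. Consequently, any $r-2$ consecutive triangles of a strip, or of the fan, form an $r$-gon with no point of $P$ inside. Cut these three sequences into such blocks, discarding at most $r-3$ triangles from each. We obtain at least
\[
\frac{|P|+x(P)-2-3(r-3)}{r-2}
\]
$r$-gons with disjoint interiors. As $P$ is saturated, each contains at least $s+1$ points of the other colors. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:gain}}\label{sec:gain}

Say that $P$ is red and the other color is blue. We keep the triangulation above, and write $x:=x(P)$, $W:=W(P)$, and $g$ for the number of triangles in the core.

First, $g\le11$. Otherwise the fan contains three interior-disjoint red hexagons, so the interior of the core contains at least six blue points and no red point. Take a vertex of the convex hull of these blue points, and sort the rest by angle around it. Together with the first five, it spans an empty blue hexagon, a contradiction. If $m=0$, then $|P|\le13$ and $x=0$, and there is nothing to prove. So assume $m\ge1$.

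For $0\le j\le m$, call the edges of $K_j$ not incident with $v_j$ \emph{free}. All edges of $C_j$ are free, except for one side of its first triangle and one side of its last. Hence each triangle of a strip has exactly one free side. For $1\le j\le m-1$, a free edge of $K_j$ is shared by a triangle of $C_{j-1}$ and a triangle of $C_j$. We call these two triangles \emph{mates}, and denote the mate of $\Delta$ by $\Delta^*$.

For $j\ge1$, the polygon $K_j$ has as many free edges as it has vertices other than $v_{j-1},v_j$. These sets of vertices partition the $x$ interior points of $P$, and the core accounts for $g$ of them. So there are exactly $x-g$ pairs of mates.

\begin{lemma}\label{lem:mate}
Three consecutive triangles of a strip, together with the mate of any one of them, form a hexagon.
\end{lemma}

\begin{proof}
Let $abp\subseteq C_{j-1}$ and $abq\subseteq C_j$ be mates, where $ab$ is a free edge of $K_j$. We must show that attaching either one to three consecutive triangles that include the other adds a new vertex. By Observation~\ref{obs:ends}, $p$ is an outer vertex of $C_{j-1}$ and $q$ is an inner vertex of $C_j$, so
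\[
p\in K_{j-1}\setminus K_j\qquad\text{and}\qquad q\in\interior K_j\setminus\interior K_{j+1}.
\]
As $ab$ is not incident with $v_j$, the triangle $abq$ is not the first of $C_j$, and $abp$ is not the last of $C_{j-1}$.

\begin{itemize}
\item A triangle within two steps of $abq$ in its strip either lies in $K_j$ or is the last triangle of $C_{j-2}$, whose vertices are $v_{j-1},v_j\in K_j$ and a point outside $K_{j-1}$. In neither case is $p$ one of its vertices.

\item A triangle within two steps of $abp$ in its strip either avoids $\interior K_j$ or is the first triangle of $C_{j+1}$, whose vertices are $v_j,v_{j+1}\notin\interior K_j$ and a point of $\interior K_{j+1}$. In neither case is $q$ one of its vertices. \qedhere
\end{itemize}
\end{proof}

Let $w(\Delta)$ be the number of blue points in a triangle $\Delta$. Suppose $\Delta$ is the middle one of five consecutive triangles of a strip, with weights $w_1,\dots,w_5$, and define
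\[
F(\Delta):=(w_1+w_2+w_3)+(w_2+w_3+w_4)+(w_3+w_4+w_5)+2w(\Delta^*),
\]
omitting the last term if $\Delta$ has no mate. Four consecutive triangles form a hexagon, so the three brackets add up to at least
\[
(w_1+w_2+w_3+w_4)+(w_2+w_3+w_4+w_5)\ge4 .
\]
Thus $F(\Delta)\ge4$ always, and we claim that
\begin{equation}\label{eq:local}
F(\Delta)\ge6\quad\text{whenever $\Delta$ has a mate.}
\end{equation}
If $w(\Delta^*)\ge1$, the last term of $F(\Delta)$ supplies the additional $2$. If $w(\Delta^*)=0$, then each of the three brackets is at least $2$, by Lemma~\ref{lem:mate}.

Now sum over $\Delta$. Each weight is counted at most $9$ times in the brackets and at most twice in the last term, so $\sum F(\Delta)\le11W$. The strips have $|P|+x-2-g$ triangles, of which $2(x-g)$ have mates. The value $F$ is undefined for at most $8$ triangles, two at each end of each strip. Therefore
\[
11W\ge4(|P|+x-2-g)+2\cdot2(x-g)-8\cdot6=4|P|+8x-8g-56 .
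\]
Since $g\le11$, the proposition follows. \hfill$\Box$

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

\subsection{Proof of the Upper Bound}

Let $s:=(r-2)(c-2)+\lfloor(r-2)\delta_c\rfloor$ and $B:=3r-7$, and write
\[
\sigma:=\frac{s+1}{r-2}=c-2+\delta .
\]
Then $\delta>\delta_c$, and hence
\begin{equation}\label{eq:sigma}
(2\sigma+1)\delta=2\delta^2+(2c-3)\delta>1\qquad\text{and}\qquad 2\sigma>c-1\ge1 ,
\end{equation}
where the second part uses $\delta_2=\frac12$ when $c=2$. Let $S$ be a $c$-colored set, with $|S|>2c$, in which every monochromatic $r$-gon has more than $s$ interior points. We bound $|S|$ in terms of $r$ and $c$.

Choose a monochromatic convex polygon $T$ with the largest possible number $h$ of vertices. Suppose its interior contains $x$ points of its own color, and $y$ points of the most frequent other color there. The hull of these $y$ points has at most $\min\{h,y\}$ vertices. Applying Proposition~\ref{prop:pack} to the points of each of these two colors in $T$ gives
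\begin{align}
(c-1)y&\ge\sigma(2x+h-B),\label{eq:outer}\\
x+(c-2)y&\ge\sigma(2y-\min\{h,y\}-B).\label{eq:inner}
\end{align}
Replacing the minimum by $y$ in \eqref{eq:inner} shows that $x\ge\delta y-\sigma B$. Replacing it by $h$ and adding \eqref{eq:outer} then shows that
\[
(1-2\delta)y+2\sigma B\ge(2\sigma-1)x\ge(2\sigma-1)(\delta y-\sigma B),
\]
that is,
\[
\bigl((2\sigma+1)\delta-1\bigr)\,y\le(2\sigma+1)\sigma B .
\]
So $y$ is bounded, by \eqref{eq:sigma}, and then $h$ is bounded, by \eqref{eq:outer}. Finally, if a largest color class of $S$ has $n$ points, Proposition~\ref{prop:pack} gives $(c-1)n\ge\sigma(2n-h-B)$. As $2\sigma>c-1$, this bounds $n$, and hence $|S|$. \hfill$\Box$

\begin{remark}
For $c=2$ we have $\sigma=\delta\le1$, $2\sigma-1\ge\frac1{r-2}$, and $(2\sigma+1)\delta-1=(2\sigma-1)(\sigma+1)$. So $y$ and $h$ are $O(r^2)$, and $\mathsf M_r^\star(2,\lfloor\frac{r-2}{2}\rfloor)=O(r^3)$. The bound obtained in \cite{BDIMS} is exponential in $r^2$.
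\end{remark}

\subsection{Proof of the Lower Bound}

Let $q:=\lfloor\frac{c-1}2\rfloor$. An $r$-gon splits into $r-2$ triangles, so it is enough to find arbitrarily large sets in which every monochromatic triangle has at least $q$ interior points. Write integers in binary as $t=\sum_{j\ge0}\beta_j(t)2^j$. For any $N$, and for $\varepsilon>0$ small enough in terms of $N$, consider the Horton set \cite{Horton}
\[
p_t:=\Bigl(t,\ \sum_{j\ge0}\beta_j(t)\varepsilon^j\Bigr),\qquad 0\le t<N,
\]
and color $p_t$ by the residue of $t$ modulo $2q+1$. (When $c$ is even, the unused color may be given to one extra point.) For points whose indices agree in all digits below position $e$, \emph{rescaling at $e$} means subtracting the common terms $j<e$ from the second coordinate and dividing it by $\varepsilon^e$. This map is affine, and the image of $p_t$ tends to $(t,\beta_e(t))$ as $\varepsilon\to0$.

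Given three indices, let $e$ be the lowest position at which they do not all agree. Name them $u,v,z$ so that $u<v$ and $\beta_e(u)=\beta_e(v)\ne\beta_e(z)$. Rescaling at $e$ shows that $p_u,p_v,p_z$ are not collinear. It also shows that a point $p_t$ with $u<t<v$ and $t\equiv u\pmod{2^{e+1}}$ is inside their triangle as soon as it is on the same side of the line $p_up_v$ as $p_z$, since it tends to a point in the relative interior of that side of the triangle.

Write $v-u=2^dk$, with $k$ odd and $d>e$. If the triangle is monochromatic, then $2q+1$ divides $k$. Among the indices $t=u+2^di$ with $0<i<k$, each value of $\beta_d(t)$ occurs $\frac{k-1}2\ge q$ times. Since $\beta_d(u)\ne\beta_d(v)$, rescaling at $d$ shows that such a point $p_t$ is above the line $p_up_v$ if $\beta_d(t)=1$, and below it otherwise. Hence at least $q$ of these points are inside the triangle. \hfill$\Box$

\section{Conclusions}

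The hexagon theorem reduces to the local inequality \eqref{eq:local}, and we have not tried to optimize the constant $3217$ that results. The same scheme might lower the bound on $\lambda_r^\star(2)$ by one for every even $r\ge8$. This would need a substitute for Lemma~\ref{lem:mate}, because a longer run of triangles can wind around the core and reach the third vertex of a mate. Whether $\lambda_r^\star(2)=0$ for all $r$, a possibility raised in \cite{BDIMS}, is to our knowledge still undecided even for $r=5$.

\end{document}
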